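# The Inducibility of Almost All Hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inducibility of an $r$-uniform hypergraph $H$ is the largest limiting density of induced copies of $H$. Fox, Huang and Lee proved that almost every graph on $k$ vertices has inducibility $k!/(k^k-k)$, the value given by its iterated blow-up. We show that no hypergraph of uniformity $r\ge3$ has this inducibility. For almost every $H$ the answer is $k!/(k^k-R)$, up to an error that is doubly exponentially small in $k$, where $R$ counts the maps $[k]\to[k]$ with fewer than $r$ values. For $r=3$ we prove that the error is positive and has size $\exp(-2^{k+O(\log k)})$.

**Keywords:** inducibility, random hypergraphs, iterated constructions, stability.

2020 Mathematics Subject Classification: 05C35, 05C65, 05C80

## 1 Introduction

Let $H$ be an $r$-uniform hypergraph (an *$r$-graph*) on $[k]$, where $k\ge r$. Its *inducibility* $\operatorname{ind}(H)$ is the limit, as $n\to\infty$, of the largest proportion of $k$-sets that induce a copy of $H$ in an $n$-vertex $r$-graph. Pippenger and Golumbic [11] introduced this parameter for graphs, together with the following construction. Split the vertices into $k$ equal parts, join the parts according to $H$, and repeat inside every part. In every uniformity, this *iterated blow-up* gives
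$$\operatorname{ind}(H)\ge \frac{k!}{k^k-k}. \tag{1}$$
For graphs, equality is the rule. Here "almost every" refers to a proportion tending to $1$ as $k\to\infty$.

**Theorem 1.1** (Fox, Huang, Lee [5]). *Almost every graph $H$ on $[k]$ satisfies $\operatorname{ind}(H)=k!/(k^k-k)$.*

Independently, Yuster [13] proved this up to a factor $1+O(k^{-k^{1/3}})$. Fox, Sauermann and Wei [6] extended it to random abelian Cayley graphs, and Kiem and Wei [9] to large Paley graphs of prime order.

For $r\ge3$, Falgas-Ravry and Vaughan [4] studied several small $3$-graphs. Jain, Kwan, Mubayi and Tran [8] settled the upper end of the range: unless $H$ is complete or empty, $\operatorname{ind}(H)\le 1/e+o(1)$. We are not aware of an earlier determination, even an asymptotic one, of the smallest or the typical inducibility of an $r$-graph.

When $r\geq3$, the iterated blow-up leaves many $r$-sets unused, and there is a better construction. Take the strings in $[k]^\ell$ as vertices. Given $r$ strings, find the first coordinate in which they are pairwise different. Make them an edge if this coordinate exists and its $r$ entries form an edge of $H$.

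Call a map *poor* if it takes at most $r-1$ values, and *rich* otherwise. Each coordinate of a list of $k$ strings is a map $[k]\to[k]$. If the first rich coordinate is a bijection, then it decides all $r$-subsets of the list, so the list induces $H$. Let $R$ be the number of poor maps $[k]\to[k]$. For uniformly random strings, the probability of this event tends, as $\ell\to\infty$, to
$$\lambda_r(k):=\sum_{j\ge0}\Big(\frac R{k^k}\Big)^j\frac{k!}{k^k}=\frac{k!}{k^k-R}.$$
For example, $R=k+\binom k2(2^k-2)$ when $r=3$. Our main result is that this construction is optimal up to a doubly exponentially small error.

**Theorem 1.2.** *Fix $r\ge3$. Every $r$-graph $H$ on $[k]$ satisfies $\operatorname{ind}(H)\ge\lambda_r(k)$, and almost every one satisfies*
$$\operatorname{ind}(H)\le\lambda_r(k)+\exp\Big(-k^{-2r-6}\Big(\frac{r-1}{r-2}\Big)^k\Big).$$

We do not determine the error term exactly. For $r=3$ it cannot be removed, and the base $2$ in the exponent is best possible.

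**Theorem 1.3.** *For large $k$, every $3$-graph $H$ on $[k]$ satisfies $\operatorname{ind}(H)\ge\lambda_3(k)+\exp(-k^32^k)$.*

The two theorems also locate the minimum inducibility.

**Corollary 1.4.** *Fix $r\ge3$. For large $k$, the minimum inducibility of a $k$-vertex $r$-graph lies between the bounds of Theorem 1.2. For $r=3$ it equals $\lambda_3(k)+\exp(-2^{k+O(\log k)})$. No $r$-graph attains (1), and for almost every $H$ the iterated blow-up is not asymptotically extremal.*

The proof first finds a rough top layer and then cleans it. This is the scheme used for iterated constructions in [2] and, for $3$-graphs, in [1]. We find the rough layer by fixing the image of a small distinguishing set, or *signature*, as in [5, 6, 13].

The new obstacle is that the copies left after removing the top layer live in overlapping unions of $r-1$ parts. Counting them by inclusion–exclusion produces negative terms, so the usual recursion fails. We control these terms by an inequality that compares unions of different sizes and reproduces itself through exponentially many layers.

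Section 2 fixes notation, lists the properties of random hypergraphs that we need, and finds the rough layer. Section 3 cleans this layer, treats the deeper ones and proves the results above. Section 4 contains open questions.

## 2 Preparation

### 2.1 Terminology and Notation

Throughout, $r\ge3$ is fixed, $k$ is sufficiently large, and implicit constants depend only on $r$. Put
$$s=r-1,\qquad u=k^{-k},\qquad m=\lceil\log^2k\rceil .$$
For an $r$-graph $G$ and an $r$-set $e$, let $G(e)=1$ if $e$ is an edge and $G(e)=0$ otherwise.

**Definition 2.1.** Let $G$ be a finite $r$-graph on $V$, and let $\mu$ be a nonnegative measure on $V$ with total mass $|\mu|$.

- The *weight* of a map $X:D\to V$ is $\prod_{c\in D}\mu(X_c)$.
- For $D\subseteq[k]$, an *embedding* of $H[D]$ is an injection $X:D\to V$ with $G(X(e))=H(e)$ for all $r$-sets $e\subseteq D$. The total weight of the embeddings of $H$ is $N(\mu)$.
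- A *labeling* is a map $\varphi:V\to[k]$. We write $V_c=\varphi^{-1}(c)$ and $V_T=\varphi^{-1}(T)$.
- A map $X:[k]\to V$ is *poor* or *rich* if $\varphi\circ X$ is. It is *aligned* if $\varphi\circ X$ is the identity.
- An $r$-tuple of vertices is *wrong* if its labels are distinct and its value under $G$ differs from the value of its label set under $H$.
- If $|\mu|=1$, then $f(\mu,\varphi)$ is the probability that $r$ independent $\mu$-random vertices form a wrong tuple. We also set
$$x_c=k\mu(V_c),\qquad q(\mu,\varphi)=\sum_c(x_c-1)^2,\qquad d(\mu,\varphi)=q(\mu,\varphi)+f(\mu,\varphi).$$

Consider the probability that $k$ independent $\mu$-random vertices of $G$ are distinct and induce $H$. Its supremum over all $G$ and all probability measures $\mu$ is $\operatorname{ind}(H)$. Uniform measures give one inequality, and blowing up $G$ in proportion to $\mu$ gives the other. In particular, the string construction proves the lower bound in Theorem 1.2. If $H$ has no nontrivial automorphism, then this probability is $k!N(\mu)$.

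We use the following bounds on $h(x)=x-1-\log x$:
$$h(x)\ge\tfrac14\min\{(x-1)^2,1\}\ \text{ for }x>0,\qquad h(x)\le(x-1)^2\ \text{ for }|x-1|\le\tfrac12. \tag{2}$$

### 2.2 Typical hypergraphs

Let $D\subseteq[k]$ and $\psi:D\to[k]\cup\{0\}$. We say that $\psi$ *alters* an $r$-set $e\subseteq D$ if $\psi(e)$ is an $r$-subset of $[k]$ and $H(\psi(e))\ne H(e)$.

**Definition 2.2.** $H$ is *typical* if it has the following properties.

- **(T1)** If $|D|\ge m$, then every injection $D\to[k]$ other than the identity alters some $r$-set.
- **(T2)** If $|D|\ge k^{2/3}$ and $\psi:D\to[k]\cup\{0\}$ has no fixed point, then at least a $1/30$ fraction of the $r$-sets $e\subseteq D$ are altered or satisfy $|\psi(e)\setminus\{0\}|<r$.
- **(T3)** Every rich map $[k]\to[k]$ other than the identity alters some $r$-set.
- **(T4)** For $c\ne c'$, at least $\frac13\binom ks$ of the $s$-sets $Q\subseteq[k]\setminus\{c,c'\}$ satisfy $H(Q\cup\{c\})\ne H(Q\cup\{c'\})$.

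**Lemma 2.3.** *Almost every $r$-graph on $[k]$ is typical.*

*Proof.* Let $H$ be uniformly random. Property (T4) follows from Hoeffding's inequality.

Fix $\psi$. Call $e$ *moved* if $\psi(e)$ is an $r$-subset of $[k]$ different from $e$, and let $M$ be the number of moved sets. Join $e$ to $\psi(e)$ whenever both are moved. Every subgraph of this graph has at most as many edges as vertices, so it is $3$-colorable.

Take a color class of size at least $M/3$ and expose $H$ outside it. The members of the class are then altered independently, each with probability $1/2$. Hence
$$\Pr(\psi\text{ alters fewer than }M/9\text{ sets})\le\exp(-M/54). \tag{3}$$
We now take union bounds.

For (T1) it suffices to treat $|D|=m$. If $\psi(x)\ne x$, then every $r$-set containing $x$ and avoiding $\psi(x)$ is moved. Thus $M=\Omega(m^2)$, and there are at most $k^{2m}$ pairs $(D,\psi)$.

For (T2) we may assume that $\psi(e)$ is an $r$-subset of $[k]$ for at least half of the sets $e$. At most $|D|^{r-1}$ sets satisfy $\psi(e)=e$. Thus $M\ge\frac13\binom{|D|}r=\Omega(k^2)$, and there are at most $(k+2)^k$ pairs $(D,\psi)$.

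For (T3), let $F$ be a largest fiber of $\psi$.

- Suppose $|F|\ge k/(4r)$, and put $t=k-|F|$. Every point outside $F$ lies in an $s$-set outside $F$ on which $\psi$ is injective. So there are at least $t/s$ such sets, and each extends to at least $|F|-1$ moved sets.
- Suppose $|F|<k/(4r)$, and let $t$ be the number of non-fixed points. Each such point $x$ lies in $\Omega(k^{r-1})$ $r$-sets that avoid $\psi(x)$ and on which $\psi$ is injective. These sets are moved.

In each case $t\ge1$, $M=\Omega(kt)$, and at most $k^{2t+1}$ maps have a given value of $t$. By (3), all three union bounds tend to $0$. ∎

From now until the end of Section 3.4, $H$ is typical. By (T1), a set of at least $m$ vertices of $G$ is the image of at most one embedding of an induced subgraph of $H$. We call this property *rigidity*.

For an embedding $Y$ of $H[D]$ and $c\notin D$, let $W_c(Y)$ be the set of vertices $v$ such that $c\mapsto v$ extends $Y$ to an embedding of $H[D\cup\{c\}]$. If $|D|\ge m$, then rigidity shows that the sets $W_c(Y)$ are pairwise disjoint.

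### 2.3 A structural result via signatures

Given $\varphi_0:V\to[k]\cup\{0\}$, call an $r$-tuple *unsound* if it has fewer than $r$ distinct nonzero labels or is wrong.

**Lemma 2.4.** *Let $\mu$ be a probability measure with $N(\mu)\ge u/2$. There are a set $I\subseteq[k]$ and a map $\varphi_0:V\to I\cup\{0\}$ such that*

1. *$|I|\ge k-k^{3/4}$;*
2. *the sets $W_c=\varphi_0^{-1}(c)$ satisfy $|k\mu(W_c)-1|\le k^{-1/3}$ for $c\in I$;*
3. *$r$ independent $\mu$-random vertices form an unsound tuple with probability at most $k^{-1/5}$.*

*Proof.* For each ordered $m$-subset $A$ of $[k]$, group the embeddings of $H$ by their restriction to $A$. By rigidity, each ordered $m$-tuple of vertices occurs as a restriction for at most one $A$. So all these restrictions together have weight at most $1$.

Summing over $A$, we find $A$ and an embedding $Y$ of $H[A]$ whose extensions, with weight taken over $[k]\setminus A$, have total weight at least
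$$k(k-1)\cdots(k-m+1)N(\mu)\ge k^{m-k}/4.$$
For $c\notin A$ put $W_c=W_c(Y)$ and $y_c=k\mu(W_c)$. Choose $X_c\in W_c$ independently, with probabilities proportional to $\mu$. Let $\rho$ be the probability that they complete $Y$ to an embedding. Then $\rho\prod y_c\ge1/4$ and $\sum y_c\le k$, so
$$\log(1/\rho)+\sum_{c\notin A}h(y_c)\le m+\log4\le2m. \tag{4}$$

Let $I=\{c\notin A:|y_c-1|\le k^{-1/3}\}$. Set $\varphi_0=c$ on $W_c$ for $c\in I$, and $\varphi_0=0$ elsewhere. By (2) and (4), $k-|I|\le m+8mk^{2/3}$. This gives the first two statements. It also gives $\mu(\varphi_0=0)\le2k^{-1/4}$.

For an $r$-set $e\subseteq I$, let $f_e$ be the probability that $G(X(e))\ne H(e)$. Disjoint sets give independent events, so (4) shows that $\sum f_e\le2m$ over every matching in $I$. Averaging over maximum matchings, the mean of $f_e$ is $O(m/k)$. Hence a random tuple is unsound with probability at most $2rk^{-1/4}+O(m/k)\le k^{-1/5}$. ∎

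## 3 Proofs of the main results

### 3.1 The top layer

We now clean the partition from Lemma 2.4. It matters that the bound in (b) below is linear in $f$.

**Lemma 3.1.** *Let $\mu$ be a probability measure with $N(\mu)\ge u/2$. There is a labeling $\varphi$ such that*

*(a) the non-aligned embeddings of $H$ have total weight at most $k^{-8}u$;*

*(b) the rich non-aligned embeddings of $H$ have total weight at most $k^{-8}u\,f(\mu,\varphi)$.*

*Proof.* Take $I$, $\varphi_0$ and $W_c$ from Lemma 2.4. Choose a uniformly random $s$-set $Q\subseteq I$, and choose $X_j\in W_j$ for $j\in Q$ independently, with probabilities proportional to $\mu$. A vertex $v$ *fails the test for $c$* if
$$c\in Q,\quad\text{or}\quad v\in X(Q),\quad\text{or}\quad G(X(Q)\cup\{v\})\ne H(Q\cup\{c\}).$$
By (T4), the failure probabilities of $v$ for two different values of $c$ sum to at least $1/4$. We can therefore choose $\varphi(v)$ so that $v$ fails with probability at least $1/8$ for every $c\ne\varphi(v)$.

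**Claim 3.2.** *Let $B\subseteq[k]$ with $|B|\le r+1$. Let $Z:B\to V$ satisfy $\varphi(Z_c)\ne c$ for some $c\in B$. Then the embeddings of $H$ that extend $Z$, with weight taken over $J=[k]\setminus B$, have total weight at most $\exp(-\Omega(k))u$.*

*Proof.* Put $n=|J|$. Fix a constant $\sigma>0$ with $2s\sigma\le1/16$ and $\sum_{b\le\sigma k}\binom kb^2\le\exp(k/(200r))$. For an embedding $X$, let $U=\{j\in J:\varphi_0(X_j)=j\}$.

**Case 1:** $|U|\ge(1-\sigma)k$.

Fix $U\subseteq I$ and put $b=n-|U|\le\sigma k$. At most a $1/16$ fraction of the $s$-subsets of $I$ are not contained in $U$. So the failure probability of $Z_c$ for $c$, averaged over the $s$-subsets of $U$, is at least $1/16$. By averaging, some family of disjoint $s$-subsets of $U$ has failure probabilities summing to at least $k/(32r)$.

These tests are independent, and an embedding extending $Z$ passes all of them. Hence the possible restrictions $X|_U$ have total weight at most
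$$\exp(-k/(32r))\prod_{j\in U}\mu(W_j)\le\exp(-k/(32r))\,|U|^{-|U|}.$$
Given $X|_U$, the other $b$ vertices lie in the disjoint sets $W_j(X|_U)$. By AM–GM they contribute a factor of at most $b^{-b}$, where $0^0=1$.

We have $|U|^{-|U|}b^{-b}\le(n+1)\binom nb n^{-n}$ and $n^{-n}\le k^{O(1)}u$. Summing over $U$ gives at most
$$k^{O(1)}u\exp(-k/(32r))\sum_{b\le\sigma k}\binom kb^2\le\exp(-\Omega(k))u.$$

**Case 2:** $|U|<(1-\sigma)k$.

The map $\varphi_0\circ X$ has no fixed point on $J\setminus U$, a set of size at least $\sigma k/2$. By (T2), there is a constant $\kappa>0$ such that $X(e)$ is unsound for at least a $\kappa$ fraction of the $r$-sets $e\subseteq J$.

Let $\mathcal E$ be the event that $n$ independent $\mu$-random vertices have this property. Fix $\lfloor n/r\rfloor$ disjoint $r$-subsets of $J$. Conditioned on $\mathcal E$, each of them is unsound with probability at least $\kappa$, by symmetry. So with conditional probability at least $\kappa/2$, at least a $\kappa/2$ fraction of them are unsound. Lemma 2.4 now gives
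$$\Pr(\mathcal E)\le\frac2\kappa\,2^k\,k^{-\kappa\lfloor n/r\rfloor/10}\le\exp(-3k).$$
The event $\mathcal E$ is invariant under reordering. By rigidity, at most one ordering of a tuple is an embedding of $H[J]$. The weight in this case is therefore at most $\exp(-3k)/n!\le\exp(-k)u$. ∎

For (a), apply Claim 3.2 with $B=\{c\}$, and sum over $c$ and $Z_c$.

For (b), let $X$ be a rich non-aligned embedding. By (T3), $\varphi\circ X$ alters some $r$-set $e$, so $X(e)$ is wrong. Also $\varphi(X_c)\ne c$ for some $c$. There are at most $k^{r+1}$ choices of $e$ and $c$. For each choice, the maps $Z$ on $B=e\cup\{c\}$ with $Z(e)$ wrong have total weight at most $f(\mu,\varphi)$. Claim 3.2 completes the proof. ∎

### 3.2 The asymptotic result

Let $\beta$ be the supremum of $N(\mu)$ over all $r$-graphs and probability measures. Put
$$\beta_0=\frac1{k^k-R},\qquad\gamma=\beta-\beta_0 .$$
Since $H$ is rigid, $\operatorname{ind}(H)=k!\beta$. The string construction gives $\gamma\ge0$, and our task is to bound $\gamma$ from above.

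Aligned embeddings have total weight at most $\prod_c\mu(V_c)\le u$. Lemma 3.1(a) therefore gives
$$u\le\beta\le(1+k^{-8})u,$$
which already determines $\operatorname{ind}(H)$ asymptotically.

To go further, define the *deficit* of a nonnegative measure by
$$\delta(\mu)=\beta|\mu|^k-N(\mu).$$
It is nonnegative and homogeneous of degree $k$.

Define $a_s,\dots,a_1$ successively by $\sum_{t=j}^s\binom{k-j}{t-j}a_t=1$ for $j=s,\dots,1$. Then $a_s=1$ and $a_t=O(k^{s-t})$. For a nonempty set $L\subseteq[k]$, the sum of $a_{|T|}$ over all $T\supseteq L$ with $|T|\le s$ equals $1$ if $|L|\le s$, and $0$ otherwise. With
$$p=\binom ks\Big(\frac sk\Big)^k,\qquad\varepsilon=k\Big(\frac{s-1}s\Big)^k,$$
we have
$$\sum_{1\le|T|<s}|a_{|T|}|\,(|T|/k)^k\le\varepsilon p. \tag{5}$$
Note that $p=k^{-k}\exp(O(k))$ and $1/\varepsilon=\exp(O(k))$.

For a probability measure $\mu$ and a labeling $\varphi$, let $P$ be the weight of all poor maps $[k]\to V$. Let $N_{\rm poor}$, $N_{\rm rich}$ and $N_{\rm al}$ be the weights of the poor, rich and aligned embeddings. The part of the deficit below the top layer is
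$$\Lambda(\mu,\varphi):=\beta P-N_{\rm poor}=\sum_{1\le|T|\le s}a_{|T|}\,\delta(\mu|_{V_T}). \tag{6}$$
The next lemma estimates the remaining part from both sides.

**Lemma 3.3.** *Let $\mu$ be a probability measure.*

*(a) If $q(\mu,\varphi)\le1/4$, then $\delta(\mu)-\Lambda(\mu,\varphi)\le\gamma+k^{r+1}u\,d(\mu,\varphi)$.*

*(b) If $\delta(\mu)\le k^{-7}u$, then some labeling $\varphi$ satisfies $d(\mu,\varphi)\le10k^{-7}$ and*
$$\delta(\mu)-\Lambda(\mu,\varphi)\ge\gamma/2+u\,d(\mu,\varphi)/10.$$

*Proof.* First suppose that $q\le1/4$. Let $y_T$ be the mean of $x_c-1$ over $c\in T$, so that $y_T^2\le q$. Then
$$P=\sum_{1\le|T|\le s}a_{|T|}(|T|/k)^k(1+y_T)^k.$$
Expand in the $y_T$. The constant term is $R/k^k$. The linear terms cancel, because $\sum_{|T|=t}y_T=0$ for each $t$. By (5), the remainder has absolute value at most $2pk^22^kq=o(1)\,q$. In particular $P\le1/2$. Since $\beta_0(1-R/k^k)=u$, we obtain
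$$\delta(\mu)-\Lambda(\mu,\varphi)=\beta(1-P)-N_{\rm rich}=\gamma(1-P)+u-N_{\rm rich}+o(1)\,uq. \tag{7}$$

Next let $\varphi$ be any labeling whose classes have positive measure. For an $r$-set $e\subseteq[k]$, let $f_e$ be the probability that a random transversal of the classes $V_c$, $c\in e$, is wrong. Then
$$f=\sum_er!\,f_e\prod_{c\in e}\mu(V_c)\le\max_ef_e.$$
Also $\prod_cx_c=\exp(-\sum_ch(x_c))$, and
$$1-\sum_ef_e\le\frac{N_{\rm al}}{u\prod_cx_c}\le1-f. \tag{8}$$

In (a) we have $x_c\ge1/2$ for all $c$, so $\sum_ef_e\le(2k)^rf$. By (2) and (8), $N_{\rm rich}\ge N_{\rm al}\ge u(1-q-(2k)^rf)$. Now (7) gives (a).

In (b) we have $N(\mu)\ge(1-k^{-7})u$. Take $\varphi$ from Lemma 3.1. By (2) and (8),
$$(1-2k^{-7})u\le N_{\rm al}\le u\exp\big(-f-\tfrac14\min\{q,1\}\big).$$
Hence $d\le10k^{-7}$. Lemma 3.1(b) then gives $N_{\rm rich}\le u\exp(-d/4)+k^{-8}uf\le u(1-d/5)$. Together with (7), this proves (b). ∎

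We will also need to pass from one labeling to another.

**Lemma 3.4.** *Let $\mu$ be a probability measure, and let $\varphi,\varphi'$ be labelings that differ on a set of measure $z$.*

*(a) If all classes of both labelings have measure at most $2s/k$, then $z\le k\big(f(\mu,\varphi)+f(\mu,\varphi')\big)$.*

*(b) If $q(\mu,\varphi),q(\mu,\varphi')\le1/4$, then $|\Lambda(\mu,\varphi)-\Lambda(\mu,\varphi')|\le k^{-k/2}uz$.*

*Proof.* For (a), sample $m$ vertices independently. With probability at least $z/2$, the labelings differ on the first vertex and are both injective on the sample. Apply (T1) to $\varphi'\circ\varphi^{-1}$ on the labels of the sample. It shows that some $r$ sampled vertices are wrong for $\varphi$ or for $\varphi'$. Thus $z/2\le\binom mr(f(\mu,\varphi)+f(\mu,\varphi'))$.

For (b), consider the maps $[k]\to V$ that are poor for exactly one of the labelings. Each uses a vertex on which the labelings differ, so their total weight is at most $2kz\binom ks(2s/k)^{k-1}$. This family is closed under reordering, so embeddings account for at most a $1/k!$ fraction of its weight. Since $\beta\le1/k!\le\exp(k)u$, the statement follows from the first expression in (6). ∎

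### 3.3 The deeper layers

The sum (6) has negative terms. We must show that they cannot outweigh the terms with $|T|=s$.

A *system* is a tuple $\boldsymbol\nu=(\nu_1,\dots,\nu_k)$ of probability measures with disjoint supports on some $r$-graph. Write $\nu_T$ for the mean of $\nu_c$ over $c\in T$. Write $\Delta(\boldsymbol\nu)$ for the mean of $\delta(\nu_T)$ over all $s$-sets $T$.

**Definition 3.5.** For $K,E\ge0$, the statement $\mathcal C(K,E)$ says that every system satisfies
$$\delta(\nu_T)\le K\Delta(\boldsymbol\nu)+E\qquad\text{whenever }1\le|T|<s.$$

Trivially, $\mathcal C(K,\beta)$ holds. We will reduce $E$ repeatedly while increasing $K$ only slightly.

**Lemma 3.6.** *Assume $\mathcal C(K,E)$, where $1\le K\le1/(21\varepsilon)$. Let $\boldsymbol\nu$ be a system, and let $\varphi=c$ on the support of $\nu_c$. Let $w:V\to\mathbb R$ satisfy $|w-1|\le\theta\le1$, and suppose that $\mu=\frac wk\sum_c\nu_c$ is a probability measure. Then*
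$$|\Lambda(\mu,\varphi)-p\Delta(\boldsymbol\nu)|\le3\varepsilon Kp\Delta(\boldsymbol\nu)+pE+k^{-k/2}u\theta^2.$$

*Proof.* Put $C=k^22^k\beta$. We first show that every probability measure $\nu$ satisfies
$$|\delta(w\nu)-\delta(\nu)|\le\varepsilon\delta(\nu)+C\theta^2/\varepsilon. \tag{9}$$
This is the standard gradient estimate for nonnegative functions; see [7].

We may assume $\theta>0$. For $|t|\le1$, let $F(t)=\delta\big((1+t(w-1)/\theta)\nu\big)\ge0$. Each of the two terms of $F$ is a nonnegative combination, with total coefficient at most $\beta$, of products of $k$ affine functions of $t$. These functions have values in $[0,2]$ and slopes in $[-1,1]$. Hence $|F''|\le C$. Also $F(0)\le\beta\le C/2$.

Taylor's formula at $t=\pm\sqrt{2F(0)/C}$ gives $|F'(0)|\le\sqrt{2CF(0)}$. This remains true if $F(0)=0$, since $0$ is then a minimum. Thus
$$|F(\theta)-F(0)|\le\theta\sqrt{2CF(0)}+C\theta^2/2,$$
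and (9) follows by AM–GM.

By (6) and homogeneity,
$$\Lambda(\mu,\varphi)=\sum_{1\le|T|\le s}a_{|T|}(|T|/k)^k\,\delta(w\nu_T).$$
Write $\Delta=\Delta(\boldsymbol\nu)$. By (9), the terms with $|T|=s$ sum to $p\Delta$, with an error of at most $\varepsilon p\Delta+pC\theta^2/\varepsilon$. By (5), (9) and $\mathcal C(K,E)$, the other terms contribute at most
$$\varepsilon p\big(2(K\Delta+E)+C\theta^2/\varepsilon\big)$$
in absolute value. Finally, $2pC/\varepsilon\le k^{-k/2}u$. ∎

Set $K_0=k^{2r+4}$. Note that $2K_0\le1/(21\varepsilon)$.

**Lemma 3.7.** *If $K_0\le K\le2K_0$, then $\mathcal C(K,E)$ implies $\mathcal C\big((1+7\varepsilon K)K,\ E/3\big)$.*

*Proof.* Let $\boldsymbol\mu=(\mu_1,\dots,\mu_k)$ be a system, let $\Delta=\Delta(\boldsymbol\mu)$, and fix $S'$ with $1\le|S'|<s$.

If $\Delta\ge k^{-s-7}u$, then $\delta(\mu_{S'})\le\beta\le2u\le K\Delta$ and we are done. So assume $\Delta<k^{-s-7}u$. Then $\delta(\mu_S)\le k^{-7}u$ for every $s$-set $S$. Let $\varphi_S$ be the labeling given by Lemma 3.3(b), and put
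$$d_S=d(\mu_S,\varphi_S),\qquad\bar d=\max_Sd_S\le10k^{-7}.$$
We first glue these labelings together.

**Claim 3.8.** *There is a labeling $\varphi$ such that*

1. *$\mu_S(\varphi\ne\varphi_S)\le k^2\bar d$ for every $s$-set $S$;*
2. *$q(\mu_S,\varphi)\le k\bar d$ and $d(\mu_S,\varphi)\le k^3\bar d$ whenever $1\le|S|\le s$.*

*Proof.* For each $i$, choose an $s$-set $S(i)\ni i$, and let $\varphi=\varphi_{S(i)}$ on the support of $\mu_i$. Define $\varphi$ arbitrarily elsewhere.

If an $s$-set $S$ contains $i$, then $\mu_i\le s\mu_S$. So the classes of $\varphi_S$ have $\mu_i$-measure at most $2s/k$, and $f(\mu_i,\varphi_S)\le s^r\bar d$. Lemma 3.4(a) gives $\mu_i(\varphi\ne\varphi_S)\le2s^rk\bar d$. This proves the first statement.

It follows that every $s$-set $S$ satisfies
$$\sqrt{q(\mu_S,\varphi)}\le\sqrt{\bar d}+2k^3\bar d\le2\sqrt{\bar d},\qquad f(\mu_S,\varphi)\le2rk^2\bar d.$$
For any $(s+1)$-set $U\ni i$ we have
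$$\mu_i=\sum_{S\subseteq U,\ |S|=s}\mu_S-s\mu_{U\setminus\{i\}},$$
and the coefficients on the right sum to $1$. The triangle inequality gives $q(\mu_i,\varphi)\le4(2s+1)^2\bar d\le k\bar d$. By convexity, the same bound holds for every mean of the $\mu_i$.

Finally, if $\emptyset\ne S''\subseteq S$ and $|S|=s$, then $\mu_{S''}\le s\mu_S$. Hence $f(\mu_{S''},\varphi)\le2rs^rk^2\bar d$, which completes the second statement. ∎

Let $\mu_{i,c}$ be $\mu_i$ conditioned on the class $V_c$ of $\varphi$. Let $\mu_{S,T}$ be the mean of $\mu_{i,c}$ over $(i,c)\in S\times T$. Define $\Gamma_S$ to be the mean of $\delta(\mu_{S,T})$ over all $s$-sets $T$, and $\Gamma$ to be the mean of $\Gamma_S$ over all $s$-sets $S$. We use $\mathcal C(K,E)$ once in each index.

For each $s$-set $T$, the measures $\mu_{\{i\},T}$, $i\in[k]$, form a system. Applying $\mathcal C(K,E)$ to it and averaging over $T$ gives
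$$\Gamma_{S'}\le K\Gamma+E. \tag{10}$$

For each $S$ with $1\le|S|\le s$, the measures $\mu_{S,\{c\}}$, $c\in[k]$, form a system. Let $w=k\mu_i(V_c)$ on the support of $\mu_{i,c}$, and $w=1$ elsewhere. Then $\mu_S=\frac wk\sum_c\mu_{S,\{c\}}$, and $|w-1|^2\le k\bar d$ by Claim 3.8. With $\xi=3\varepsilon K\le1/7$, Lemma 3.6 gives
$$|\Lambda(\mu_S,\varphi)-p\Gamma_S|\le\xi p\Gamma_S+pE+k^{1-k/2}u\bar d. \tag{11}$$

Combining Lemma 3.3(a), Claim 3.8, (11) and (10), we get the upper bound
$$\delta(\mu_{S'})\le\gamma+2k^{r+4}u\bar d+(1+\xi)Kp\Gamma+3pE. \tag{12}$$
For an $s$-set $S$, Lemma 3.3(b), Lemma 3.4(b), Claim 3.8 and (11) give the lower bound
$$\delta(\mu_S)\ge\frac\gamma2+\frac{ud_S}{10}+(1-\xi)p\Gamma_S-pE-2k^{2-k/2}u\bar d.$$
The mean of $d_S$ is at least $\bar d/k^s$. Averaging over $S$ therefore yields
$$\Delta+pE\ge\frac\gamma2+\frac{u\bar d}{20k^s}+(1-\xi)p\Gamma. \tag{13}$$

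Let $K'=(1+7\varepsilon K)K$. Then $K'\ge40k^{r+s+4}$, and $K'\ge K(1+\xi)/(1-\xi)$ because $\xi\le1/7$. Comparing (12) and (13) term by term gives
$$\delta(\mu_{S'})\le K'(\Delta+pE)+3pE\le K'\Delta+E/3.\qquad∎$$

### 3.4 Proof of Theorem 1.2

The lower bound was proved in Section 2.1. By Lemma 2.3, it suffices to prove the upper bound for typical $H$. Put
$$K_{j+1}=(1+7\varepsilon K_j)K_j,\qquad L=\Big\lfloor\frac1{14\varepsilon K_0}\Big\rfloor\ge k^{-2r-6}\Big(\frac{r-1}{r-2}\Big)^k.$$
Since $1/K_{j+1}\ge1/K_j-7\varepsilon$, we have $K_j\le2K_0$ for $j\le L$. Starting from $\mathcal C(K_0,\beta)$ and applying Lemma 3.7 $L$ times, we obtain $\mathcal C(K_L,E)$ with $E=3^{-L}\beta$.

Let $\mu$ be any probability measure with $\delta(\mu)\le k^{-7}u$, and take $\varphi$ from Lemma 3.3(b). Let $\nu_c$ be $\mu$ conditioned on $V_c$. Apply Lemma 3.6 with $w=x_c$ on $V_c$ and $\theta^2=q$. It gives $\Lambda(\mu,\varphi)\ge-pE-k^{-k/2}uq$. Therefore
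$$\delta(\mu)\ge\gamma/2+ud/10-pE-k^{-k/2}uq\ge\gamma/2-pE.$$
By the definition of $\beta$, the left side can be made arbitrarily small. Hence $\gamma\le2pE$. Since $k!\beta\le1$ and $2p\le1$,
$$\operatorname{ind}(H)-\lambda_r(k)=k!\gamma\le3^{-L}\le\exp(-L).\qquad∎$$

### 3.5 Proof of Theorem 1.3

Now $r=3$, $H$ is arbitrary, and $\lambda=\lambda_3(k)$. We keep the hypergraph on strings and change the measure, biasing one coordinate by a parity of the earlier ones. Non-uniform choices of strings were recently used to improve on product constructions for perfect hashing by Li and Shi [10] and, with a related sign computation, by Yuan and Zhu [12].

Let $\ell=k2^k$ and $(b_1,\dots,b_k)=(1,-\frac12,-\frac12,0,\dots,0)$. Generate a random string as follows.

- Choose the first $\ell$ entries uniformly and independently. Let $g=(-1)^t$, where $t$ is the number of these entries that equal $1$.
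- Let the next entry equal $c$ with probability $(1+gb_c)/k$.
- Choose all further entries uniformly and independently, and let their number tend to infinity.

Take $k$ independent strings, with signs $g_1,\dots,g_k$. Let $\psi:[k]\to[k]$ be their coordinate number $\ell+1$. The probability that their first rich coordinate is a bijection tends to
$$\lambda+(R/k^k)^\ell\,\mathbb E^*\Psi(g_1,\dots,g_k), \tag{14}$$
where $\mathbb E^*$ is expectation conditioned on the first $\ell$ coordinates being poor, and
$$\Psi(g_1,\dots,g_k)=\Pr(\psi\text{ is bijective}\mid g_1,\dots,g_k)+\lambda\Pr(\psi\text{ is poor}\mid g_1,\dots,g_k)-\lambda.$$
Expanding the probabilities $(1+g_ib_c)/k$ expresses $\Psi$ as a multilinear polynomial. Its constant term is $k!/k^k+\lambda R/k^k-\lambda=0$.

Under $\mathbb E^*$, the first $\ell$ coordinates are independent uniformly random poor maps. So a product of $j\ge1$ different signs has expectation $\omega_j^\ell$, where $\omega_j$ is the corresponding expectation for one coordinate.

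To compute $\omega_j$, sum over the maps into each pair of symbols, and subtract $k-2$ times the sum over the constant maps. A pair containing the symbol $1$ contributes $0$, and every other pair contributes $2^k$. Hence
$$R\omega_j=\binom{k-1}22^k-(k-2)\big(k-1+(-1)^j\big).$$
This depends only on the parity of $j$. The two values are positive and satisfy
$$\frac{\omega_{\rm even}}{\omega_{\rm odd}}\le1-\frac4{(k-1)2^k},\qquad\text{so}\qquad\omega_{\rm even}^\ell\le\exp(-4)\,\omega_{\rm odd}^\ell.$$

Let $\Psi_+=\Psi(1,\dots,1)$ and $\Psi_-=\Psi(-1,\dots,-1)$. At these two points $\psi$ is bijective with probability $\frac12k!/k^k$ and $0$, respectively. At both it is poor with probability $o(1)$. Thus $\Psi_+=(-\frac12+o(1))\lambda$ and $\Psi_-=(-1+o(1))\lambda$. Separating odd and even monomials,
$$\mathbb E^*\Psi=\omega_{\rm odd}^\ell\frac{\Psi_+-\Psi_-}2+\omega_{\rm even}^\ell\frac{\Psi_++\Psi_-}2\ge\lambda\omega_{\rm odd}^\ell\Big(\frac14-\frac34\exp(-4)-o(1)\Big)\ge\frac{\lambda\omega_{\rm odd}^\ell}5.$$
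Since $R\omega_{\rm odd}\ge1$, (14) gives
$$\operatorname{ind}(H)\ge\lambda+\tfrac15\lambda k^{-k\ell}\ge\lambda+\exp(-k^32^k).\qquad∎$$

### 3.6 Proof of Corollary 1.4

The lower bounds in Theorems 1.2 and 1.3 hold for every $H$, and the upper bound holds for some $H$. This proves the statements about the minimum. Since $R>k$, the inequality (1) is always strict.

Almost every $H$ is typical and connected. For such $H$, consider a copy in the iterated blow-up that is not contained in one part. It cannot be poor, since then none of its edges would meet two parts. There are no wrong tuples, so by (T3) the copy is aligned. The limiting density $t$ of $H$ therefore satisfies $t=k!/k^k+k^{1-k}t$. Hence $t=k!/(k^k-k)<\operatorname{ind}(H)$. ∎

## 4 Concluding remarks

Our bounds also hold for the rainbow complete $r$-graph on $k$ vertices, in which all edges have different colors. Both constructions work if each decided $r$-set receives the color of its label set. Conversely, merging the colors into "edge" and "non-edge" according to a typical $H$ turns rainbow copies into induced copies of $H$. For $r=2$ and $k\ge11$, by contrast, Cairncross, Mizgerd and Mubayi [3] showed that the rainbow clique attains (1).

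The proof of Theorem 1.3 uses a nonconstant function $[k]\to\{-1,1\}$ whose mean on every pair is $0$ or $1$. For large $k$, no such function exists when pairs are replaced by $s$-sets with $s\ge3$. This suggests, but does not prove, that $r=3$ is exceptional.

**Conjecture 4.1.** *For fixed $r\ge4$, almost every $r$-graph $H$ on $[k]$ satisfies $\operatorname{ind}(H)=\lambda_r(k)$.*

For $r=3$ we have no candidate for the exact value. It would be interesting to decide whether almost all $3$-graphs on $[k]$ have the same inducibility, as graphs do.

## References

[1] J. Balogh, F. C. Clemen and B. Lidický, Maximum number of almost similar triangles in the plane, arXiv preprint, 2021.

[2] J. Balogh, P. Hu, B. Lidický and F. Pfender, Maximum density of induced 5-cycle is achieved by an iterated blow-up of 5-cycle, *European J. Combin.* 52 (2016), 47–58.

[3] E. Cairncross, C. Mizgerd and D. Mubayi, Inducibility of rainbow graphs, arXiv:2405.03112.

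[4] V. Falgas-Ravry and E. R. Vaughan, Turán $H$-densities for 3-graphs, arXiv:1201.4326.

[5] J. Fox, H. Huang and C. Lee, A solution to the inducibility problem for almost all graphs, manuscript.

[6] J. Fox, L. Sauermann and F. Wei, On the inducibility problem for random Cayley graphs of abelian groups with a few deleted vertices, *Random Structures Algorithms* 59 (2021), 554–615.

[7] G. Glaeser, Racine carrée d'une fonction différentiable, *Ann. Inst. Fourier* 13 (1963), 203–210.

[8] V. Jain, M. Kwan, D. Mubayi and T. Tran, The edge-statistics conjecture for hypergraphs, arXiv:2505.03954.

[9] A. Kiem and F. Wei, Explicit fractalizers: prime-order Paley graphs and other Cayley graphs, arXiv:2609.33526.

[10] S. Li and M. Shi, The probabilistic bound for perfect hashing is sharp only for binary alphabets, arXiv:2611.08230.

[11] N. Pippenger and M. C. Golumbic, The inducibility of graphs, *J. Combin. Theory Ser. B* 19 (1975), 189–203.

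[12] C. Yuan and R. Zhu, Improving the trifference lower bound via non-perfect hashing, arXiv:2611.11262.

[13] R. Yuster, On the exact maximum induced density of almost all graphs and their inducibility, *J. Combin. Theory Ser. B* 136 (2019), 81–109.
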